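\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{A short proof of a quadratic bound for\\ pseudo-generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pseudo-generalized quadrangle is a strongly regular graph with parameters
$((s+1)(st+1),s(t+1),s-1,t+1)$ which does not come from a generalized
quadrangle. Guo, Koolen, Markowsky and Park showed that such a graph satisfies
$s\leq t\lfloor \frac83t+1\rfloor$ when $t\geq 2$. We give a short,
self-contained proof of their theorem, in the stronger form $s<2t(t+1)$. A count
of non-adjacent pairs places every edge in a unique large clique, and a single
eigenvector then shows that these cliques all have $s+1$ vertices.
\end{abstract}

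\section{Introduction and statement of results}

Let $s$ and $t$ be positive integers. A \emph{generalized quadrangle} $GQ(s,t)$
is a finite set of points with a family of subsets, called lines, such that:
\begin{itemize}
\item[(i)] every line has $s+1$ points, and every point is on $t+1$ lines;
\item[(ii)] no two points are on more than one common line;
\item[(iii)] a point outside a line $L$ is collinear with exactly one point of $L$.
\end{itemize}
Its collinearity graph is strongly regular with parameters
\begin{equation}\label{par}
(v,k,\lambda,\mu)=\big((s+1)(st+1),\ s(t+1),\ s-1,\ t+1\big).
\end{equation}
That is, it has $v$ vertices, all of degree $k$, and two distinct vertices have
$\lambda$ or $\mu$ common neighbors according as they are adjacent or not.
Throughout we take $s,t\geq2$. Higman's inequality then says that a $GQ(s,t)$ has
$t\leq s^2$ and $s\leq t^2$; see \cite[1.2.3]{PT}.

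Following \cite{GKMP}, a strongly regular graph with parameters \eqref{par} which
is not the collinearity graph of a $GQ(s,t)$ is called a \emph{pseudo-generalized
quadrangle}, or $PGQ(s,t)$. Such a graph can have $s>t^2$, as the Cameron graph,
a $PGQ(10,2)$, shows. Neumaier's claw bound \cite[Thm.~4.7]{Neu} gives
$s\leq\frac12t(t+1)(t+2)$. Guo, Koolen, Markowsky and Park replaced this cubic
bound by a quadratic one.

\begin{theorem}[\cite{GKMP}]\label{old}
For every $PGQ(s,t)$ and all integers $\theta\geq t+2$ and $2\leq\beta\leq t+1$,
\[
s\leq\max\left\{\frac{t}{\theta-t}\binom{\theta+1}{2},\ t(2\theta-1),\
\binom{\beta}{2}t,\ (t+1)^2\theta\binom{\beta}{2}^{-1}\right\}.
\]
Moreover, $s\leq t\lfloor\frac83t+1\rfloor$.
\end{theorem}

Their proof bounds the size of claws and uses maximum claws to construct large
cliques. A rank argument then limits the number of vertices lying in too many of
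these cliques, and a count in two cases, followed by an optimization over
$\theta$ and $\beta$, gives the result. Koolen, Lv, Markowsky and Park
\cite{KLMP} extended this method to general primitive strongly regular graphs,
taking the cliques from a theorem of Metsch \cite{Met}. For the parameters
\eqref{par} their bound again has leading term $\frac83t^2$. We will prove the
following.

\begin{theorem}\label{new}
Every $PGQ(s,t)$ with $t\geq2$ satisfies
\[
s<2t(t+1).
\]
\end{theorem}

\begin{corollary}\label{cor}
The bounds of Theorem \ref{old} hold, with strict inequality, for every strongly
regular graph with parameters \eqref{par} and $s,t\geq 2$.
\end{corollary}

The plan of recovering the lines as large cliques goes back to Bruck \cite{Bru}
and Bose \cite{Bos}. To find the cliques we sharpen an asymptotic argument of
Babai and Wilmes \cite[Sec.~3]{BW}, which makes no use of claws. The main new step
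is the inequality of Lemma \ref{eigen}. It replaces the rank argument, the case
analysis and the optimization. The proof of Theorem \ref{new} relies on no outside
result.

Section 2 contains the proofs, and Section 3 lists some parameter sets which
Theorem \ref{new} excludes and Theorem \ref{old} does not.

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{new}}

\medskip

Let $G$ be strongly regular with parameters \eqref{par}, where $t\geq2$ and
$s\geq2t(t+1)$. We must show that $G$ is the collinearity graph of a $GQ(s,t)$.
Write $\Ga(x)$ for the set of neighbors of $x$, and
$\Ga(x,y)=\Ga(x)\cap\Ga(y)$. Put $p=(s-t)/2>0$, and define a \emph{line} to be a
maximal clique with more than $s+1-p=(s+t+2)/2$ vertices.

For the first two lemmas fix an edge $xy$, and let $S=\{x,y\}\cup\Ga(x,y)$. This
set has $s+1$ vertices and contains every clique through $x$ and $y$. In
particular no clique of $G$ has more than $s+1$ vertices. For $z\in S$, let $h(z)$
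be the number of vertices of $S\setminus\{z\}$ not adjacent to $z$, so that
$h(x)=h(y)=0$.

\begin{lemma}\label{count}
$\sum_{z\in S}h(z)\leq st^2$.
\end{lemma}

\begin{proof}
The set $W=\Ga(x)\setminus S$ has $st$ vertices. A vertex $z\in\Ga(x,y)$ has $s-1$
neighbors in $\Ga(x)$. Of these, $s-1-h(z)$ lie in $S$, so $h(z)$ lie in $W$. The
sum therefore counts the edges between $\Ga(x,y)$ and $W$. A vertex $w\in W$ is
not adjacent to $y$, and $x$ is one of the $t+1$ common neighbors of $w$ and $y$.
Hence $w$ has at most $t$ neighbors in $\Ga(x,y)$.
\end{proof}

\begin{lemma}\label{lines}
The edge $xy$ lies in exactly one line.
\end{lemma}

\begin{proof}
Two non-adjacent vertices $z,z'\in S$ have at most $t+1$ common neighbors in $S$,
and every other vertex of $S$ is counted by $h(z)$ or $h(z')$. Thus
$h(z)+h(z')\geq s-t=2p$. It follows that
\[
K=\{z\in S: h(z)<p\}
\]
is a clique containing $x$ and $y$. Extend it to a maximal clique $C$ of $G$. Then
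$C\subseteq S$, and we put $d=|S\setminus C|$.

Suppose that $d\geq p$. Each $z\in S\setminus C$ has a non-neighbor in $C$, by
maximality, and so has at most $\mu=t+1$ neighbors in $C$. It therefore has at
least $|C|-(t+1)=2p-d$ non-neighbors in $C$. There are at least $p$ such vertices
$z$, so $\sum_{w\in C}h(w)\geq p(2p-d)$; this is trivial if $d>2p$. Also
$h(z)\geq p$ for each $z\in S\setminus C$, since $K\subseteq C$. Hence
\[
\sum_{z\in S}h(z)\geq p(2p-d)+pd=\frac{(s-t)^2}{2}>\frac{s(s-2t)}{2}\geq st^2,
\]
contrary to Lemma \ref{count}. So $d<p$, which says that $C$ is a line.

If $L$ is any line through $x$ and $y$, then $h(z)\leq|S\setminus L|<p$ for all
$z\in L$. Thus $L\subseteq K\subseteq C$, and $L=C$ by maximality.
\end{proof}

\noindent{\bf Remark:} Lemma \ref{count} and the clique $K$ are taken from
\cite[Sec.~3]{BW}, where the count is credited to Spielman \cite{Spi}. We have
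added the contribution $p(2p-d)$ of the vertices of $C$. Without it the argument
would need $s$ to be about $4t^2$.

\medskip

By Lemma \ref{lines}, the lines through any vertex $x$ partition its neighbors, so
\begin{equation}\label{part}
\sum_{L\ni x}(|L|-1)=s(t+1).
\end{equation}
Let $r(x)$ be the number of lines through $x$, and let $r=\max_x r(x)$. The next
lemma says that no line can fall far short of $s+1$ vertices.

\begin{lemma}\label{eigen}
If a line $L$ has $c\leq s$ vertices, then
\[
sc(s+1-c)\leq(s+1)(s+t)(r-t-1).
\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ and $J$ the all-ones matrix, and put
\[
F=(s+1)\big((s-1)I-A\big)+J.
\]
This symmetric matrix has entries $s^2$ on the diagonal and $-s$ at adjacent
pairs, and its row sums are $0$. The identity $A^2=kI+\lambda A+\mu(J-I-A)$ and
the regularity of $G$ give
\[
\big(A+(t+1)I\big)\big(A-(s-1)I\big)=(t+1)J,\qquad
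\big(A+(t+1)I\big)J=(s+1)(t+1)J.
\]
Hence $AF=-(t+1)F$. Together with $JF=0$, this yields $F^2=(s+1)(s+t)F$.

Write $\chi_M$ for the characteristic vector of a line $M$, and set $u=F\chi_L$
and $q=\chi_L^Tu$. Then
\[
q=cs^2-c(c-1)s=sc(s+1-c)>0,
\]
while $Au=-(t+1)u$ and $u^Tu=(s+1)(s+t)q$. Since each edge lies in exactly one
line, summing over all lines $M$ gives
\[
q^2\leq\sum_M(\chi_M^Tu)^2=u^TAu+\sum_x r(x)u_x^2\leq(r-t-1)\,u^Tu.
\]
Substitute for $u^Tu$ and divide by $q$.
\end{proof}

\noindent{\bf Remark:} The matrix $F$ is a multiple of the projection onto the
$-(t+1)$-eigenspace of $A$, and evaluating it on a clique is the usual way to
prove Delsarte's clique bound \cite{Del}. The identity
$\sum_M\chi_M\chi_M^T=A+\operatorname{diag}(r(x))$ also appears in
\cite{GKMP,KLMP}, where it is used to compare ranks. Here we evaluate it on one
vector and keep only one term of the sum.

\begin{lemma}\label{few}
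$r\leq t+1$.
\end{lemma}

\begin{proof}
Suppose that $r>t+1$. Take a vertex on $r$ lines, and let $c$ be the size of the
smallest of these lines. By \eqref{part} we have $r(c-1)\leq s(t+1)$, which is the
same as
\[
r(s+1-c)\geq s(r-t-1).
\]
In particular $c\leq s$, so Lemma \ref{eigen} applies. Multiplying its inequality
by $r$, using the last display and cancelling $r-t-1$, we obtain
\[
s^2c\leq(s+1)(s+t)r.
\]
The definition of a line gives $s+1<2c$ and $s+t<2(c-1)$. Therefore
\[
s^2c<4c(c-1)r\leq4cs(t+1),
\]
and so $s<4(t+1)\leq2t(t+1)$, a contradiction.
\end{proof}

We can now finish the proof. The sum in \eqref{part} has at most $t+1$ terms, each
at most $s$. So every vertex is on exactly $t+1$ lines and every line has exactly
$s+1$ vertices, which is (i). Lemma \ref{lines} gives (ii), and shows that two
vertices are collinear precisely when they are adjacent. Two vertices of a line
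$L$ have all their $s-1$ common neighbors in $L$, so a vertex outside $L$ has at
most one neighbor in $L$. There are $(s+1)st$ edges leaving $L$ and $(s+1)st$
vertices outside $L$, so each of these vertices has exactly one. This is (iii),
and $G$ is the collinearity graph of a $GQ(s,t)$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor}}

\medskip

We have $s<2t(t+1)$, by Theorem \ref{new} for a $PGQ(s,t)$ and by Higman's
inequality for a $GQ(s,t)$. If $\theta\geq t+2$ then $t(2\theta-1)>2t(t+1)$, so
$s$ is smaller than the second term of the maximum in Theorem \ref{old}. Finally,
$\lfloor\frac83t+1\rfloor\geq2(t+1)$ for $t\geq2$. \qed

\section{Concluding remarks}

The eigenvalue multiplicities for the parameters \eqref{par} are integers exactly
when $s+t$ divides $st(s+1)(t+1)$ (see \cite[Ch.~10]{GR}), or equivalently when
$s+t$ divides $t^2(t^2-1)$. The table lists the parameter sets with
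$2\leq t\leq10$ which pass this test and satisfy
$2t(t+1)\leq s\leq t\lfloor\frac83t+1\rfloor$. Theorem \ref{old} allows all of
them. By Theorem \ref{new} and Higman's inequality, none belongs to a strongly
regular graph.
\[
\begin{array}{rrrrrr}
s & t & v & k & \lambda & \mu\\ \hline
44 & 4 & 7965 & 220 & 43 & 5\\
70 & 5 & 24921 & 420 & 69 & 6\\
84 & 6 & 42925 & 588 & 83 & 7\\
99 & 6 & 59500 & 693 & 98 & 7\\
160 & 8 & 206241 & 1440 & 159 & 9\\
207 & 9 & 387712 & 2070 & 206 & 10\\
265 & 10 & 705166 & 2915 & 264 & 11
\end{array}
\]

\end{document}
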